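\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\cE}{\check{\mathbb{E}}}
\newcommand{\cj}{\check{\jmath}}
\newcommand{\Train}{\mathrm{Train}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\testfunc}{\mathbf{test}}
\DeclareMathOperator{\ran}{ran}

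\begin{document}

\title[Decoupled Descent In Bounded Dimension]{Decoupled Descent In Bounded Dimension:\\ A Short Proof Of The Train-Test Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decoupled descent (DD), introduced by Lovig, is a corrected form of full-batch gradient descent whose training error on Gaussian mixture data asymptotically equals its test error. The original proof reduces DD to a state evolution theorem for approximate message passing. We give a short direct proof. A run of DD stays in a subspace of bounded dimension. On that subspace the data matrix is, up to a negligible error, an i.i.d.\ sample plus a multiple of a partial isometry. The corrections in DD remove the effect of the partial isometry, and the train-test identity becomes a uniform law of large numbers in fixed dimension. The state evolution then follows by taking inner products. Convergence is almost sure, and the non-degeneracy hypothesis of the original theorem is not needed.
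\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let the rows of $X\in\RR^{n\times d}$ be samples from a Gaussian mixture, and suppose we fit a model that sees an input $x$ through finitely many pre-activations $\theta^\top x$. When $d$ is fixed, a uniform law of large numbers makes the training error close to the test error at all bounded parameters, however they were chosen. When $n\asymp d$ this fails, and gradient descent overfits.

Lovig \cite{lovig2026} showed that two corrections to gradient descent restore the agreement. The resulting algorithm is called \emph{decoupled descent} (DD). His proof rewrites DD as an approximate message passing (AMP) iteration and invokes a matrix-valued extension of non-separable state evolution \cite{berthier2020,lovig2025}. We show that the fixed-dimensional argument is enough. The mechanism is visible after one step.

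\begin{example}
Let $X=W/\sqrt d$ with $W$ a standard Gaussian matrix, let $n/d\to\alpha$, and use the loss $h^2/2$. Start from $\theta_1=\sqrt d\,v_1$ for a fixed unit vector $v_1$, so that $h_1=X\theta_1$ is a standard Gaussian vector $\xi_1$. Put $u=\xi_1/|\xi_1|$ and write $W^\top u=|\xi_1|v_1+\rho v_2$, where $v_2\perp v_1$ is a unit vector and $\rho>0$. Then $\rho\approx\sqrt d$ and $Wv_2\approx\xi_2+\sqrt d\,u$, where $\xi_2$ is an independent standard Gaussian vector. Up to errors of norm $o(\sqrt n)$,
\[
X^\top h_1\approx\sqrt n\,v_2+\alpha\theta_1,\qquad X(\sqrt n\,v_2)\approx\sqrt\alpha\,\xi_2+h_1 .
\]
The terms $\alpha\theta_1$ and $h_1$ come from using $X$ twice, and DD removes both:
\[
\theta_2=\theta_1-\eta(X^\top h_1-\alpha\theta_1)\approx\sqrt d\,(v_1-\eta\sqrt\alpha\,v_2),\qquad
h_2=X\theta_2+\eta h_1\approx\xi_1-\eta\sqrt\alpha\,\xi_2 .
\]
Thus $h_2$ is the output of a model with two coefficients on $n$ i.i.d.\ Gaussian samples in $\RR^2$.
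\end{example}

The same picture holds for every DD iteration and every fixed number of steps.

\begin{theorem}[Informal version of Proposition \ref{prop:cancel} and Theorem \ref{thm:main}]
Up to a negligible error, the pre-activations of DD are the outputs of the trained model on an i.i.d.\ sample of bounded dimension. Hence the training and test errors of DD have the same almost sure limit.
\end{theorem}

The theorem on the errors is Lovig's. Our contribution is the proof, which has the following features.
\begin{itemize}
\item \textbf{It is self-contained.} It uses orthogonal splitting of Gaussian vectors, Gaussian integration by parts, and the Borel--Cantelli lemma with fourth moments.
\item \textbf{It is one-sided.} Gaussian vectors are tracked only in $\RR^n$. The parameters need no distributional analysis, and there is a single residual, which obeys a one-line recursion.
\item \textbf{It treats DD as it is run.} No coefficient is replaced by its limit, no comparison iteration is built, and no covariance matrix is inverted. The train-test identity is obtained without the state evolution.
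\end{itemize}
Remarks \ref{rm:credit} and \ref{rm:compare} describe the ideas we borrow and the other available proofs. Notation is collected in Appendix \ref{sec:notation}.

\section{Decoupled Descent And The Train-Test Identity}

\noindent\textbf{Data Model And Loss.}
Fix integers $J,L,L',T$, and let $n,d\to\infty$ with $n/d\to\alpha\in(0,\infty)$. The pairs $(j_i,y_i)_{i\in[n]}$ are i.i.d. The mode $j_i$ equals $j\in[J]$ with probability $p_j$, and given $j_i=j$ the label $y_i\in\RR$ has law $\PP_j$. For signal vectors $\mu_1,\dots,\mu_J\in\RR^d$, the data matrix is
\begin{equation}\label{eq:data}
X=\frac{S}{d}+\frac{W}{\sqrt d},
\end{equation}
where $S$ has rows $\mu_{j_i}^\top$ and $W$ has i.i.d.\ $\cN(0,1)$ entries. A test point is $\check x=\mu_{\cj}/d+\check w/\sqrt d$ with label $\check y$. Here $(\cj,\check y)$ is a fresh copy of $(j_1,y_1)$ and $\check w\sim\cN(0,\Id_d)$ is independent. We write $\cE$ for the expectation over these fresh variables alone.

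A model with parameters $\theta\in\RR^{d\times L}$ and $a\in\RR^{L'}$ predicts $\mathcal M_a(\theta^\top x)$. For a loss $\mathcal L$ we put $\Psi(h,y,a)=\mathcal L(\mathcal M_a(h),y)$.

\medskip
\noindent\textbf{The Iteration.}
Let $g(h,y,a)\in\RR^L$ and $f(h,y,a)\in\RR^{L'}$ be given functions, with $g$ applied to matrices row by row. For real numbers $\eta_0,\eta_1,\gamma_0,\gamma_1$, DD starts from $(\theta_1,a_1)$ and computes
\begin{equation}\label{eq:dd}
\begin{gathered}
h_t=X\theta_t+\eta_1\sum_{s<t}\eta_0^{t-1-s}\hat h_s,\qquad \hat h_t=g(h_t,y,a_t),\\
\tilde\theta_t=X^\top\hat h_t-\alpha\,\theta_tB_t,\qquad B_t=\frac1n\sum_{i=1}^n\nabla_hg(h_{t,i},y_i,a_t),\\
\theta_{t+1}=\eta_0\theta_t-\eta_1\tilde\theta_t,\qquad a_{t+1}=\gamma_0a_t-\frac{\gamma_1}{n}\sum_{i=1}^nf(h_{t,i},y_i,a_t).
\end{gathered}
\end{equation}
Our convention is $(\nabla_hg)_{bb'}=\partial g_{b'}/\partial h_b$, so the $L\times L$ matrix $B_t$ multiplies $\theta_t$ on the right. The two errors are
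\[
\Train_t=\frac1n\sum_{i=1}^n\Psi(h_{t,i},y_i,a_t),\qquad \Test_t=\cE\,\Psi(\theta_t^\top\check x,\check y,a_t).
\]

\begin{assumption}\label{as:main}
\leavevmode
\begin{enumerate}
\item $W$ is independent of the collection $\big((\mu_j)_j,\theta_1,a_1,(j_i,y_i)_i\big)$.
\item Almost surely, $\mu_j^\top\mu_{j'}/d\to\chi_{j,j'}$, $\theta_1^\top\mu_j/d\to m_{j,1}$, $\theta_1^\top\theta_1/d\to\bar\theta^2$ and $a_1\to\bar a_1$, with deterministic limits.
\item Uniformly in $y$, the functions $f$, $g$ and $\nabla_hg$ are Lipschitz in $(h,a)$, and $f(0,y,0)$ and $g(0,y,0)$ are bounded.
\item Uniformly in $y$, the function $\Psi$ is Lipschitz in $(h,a)$. Also, $\Psi(0,\check y,0)$ is integrable and $n^{-1}\sum_i\Psi(0,y_i,0)\to\cE\,\Psi(0,\check y,0)$ almost surely.
\end{enumerate}
\end{assumption}

\begin{remark}[Comparison with the original hypotheses]
In \cite{lovig2026} it is further assumed that $f$ and $g$ are bounded, that the labels have all moments, that $\Psi$ has higher derivatives, and that the state evolution covariances are invertible. We use none of this.

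The second sentence of (4) concerns only the labels and is tacit in \cite{lovig2026}. Integrability is needed for the test error to be finite. The strong law then holds if the labels are the first $n$ terms of one i.i.d.\ sequence. It also holds under any dependence across $n$ if $\Psi(0,\check y,0)$ has a fourth moment. Equation \eqref{eq:gap} shows that the theorem cannot hold without it.
\end{remark}

\subsection{Main Result: The Limits Of The Training And Test Errors}

\begin{definition}
For $m_1,\dots,m_J\in\RR^L$, a covariance matrix $\Omega\in\RR^{L\times L}$ and $\bar a\in\RR^{L'}$, set
\[
\testfunc(m_1,\dots,m_J,\Omega,\bar a)=\sum_{j=1}^Jp_j\,\EE\,\Psi(m_j+G,Y_j,\bar a),
\]
where $G\sim\cN(0,\Omega)$ and $Y_j\sim\PP_j$ are independent.
\end{definition}

The deterministic quantities $m_{j,t},\bar a_t,\Omega,\Xi,\Lambda$ in the next two statements are generated by Lovig's state evolution, which we recall in Appendix \ref{sec:se}.

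\begin{lemma}\label{lem:se}
Under Assumption \ref{as:main}, almost surely, for all $r,s\in[T]$ and $j\in[J]$,
\[
\frac{\theta_s^\top\mu_j}{d}\to m_{j,s},\quad
\frac{\theta_r^\top\theta_s}{d}\to\Omega[r,s],\quad
\frac{\theta_r^\top\tilde\theta_s}{d}\to\Xi[r,s],\quad
\frac{\tilde\theta_r^\top\tilde\theta_s}{d}\to\Lambda[r,s],\quad
a_s\to\bar a_s .
\]
\end{lemma}

\begin{theorem}[Lovig's train-test identity]\label{thm:main}
Under Assumption \ref{as:main}, almost surely, for all $t\in[T]$,
\[
\Train_t-\Test_t\to0,\qquad\text{and}\qquad
\Train_t,\ \Test_t\to\testfunc(m_{1,t},\dots,m_{J,t},\Omega[t,t],\bar a_t).
\]
For the first limit, it suffices that the sequences in Assumption \ref{as:main}(2) be almost surely bounded.
\end{theorem}

No relation between $\Psi$ and $(f,g)$ is assumed, so the theorem also gives the limit of the empirical average of any test function satisfying (4). The full proofs are in Appendix \ref{sec:theory}.

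\medskip
\noindent\textbf{Proof Sketch.}
We bidiagonalize $W$ along the run of the algorithm. This gives an orthonormal basis $V$ of a space of dimension $K=J+L+LT$ that contains every $\theta_t$, and
\[
\sqrt d\,XV\approx X^\flat+\sqrt d\,U .
\]
Here $X^\flat$ is a sample from a $K$-dimensional Gaussian mixture and $U$ is a partial isometry. Write $\theta_t=\sqrt d\,Vc_t$ and suppose that $h_t\approx X^\flat c_t$. By Gaussian integration by parts, the term $\alpha\theta_tB_t$ cancels the noise part of $X^\flat$ in $\tilde\theta_t$. What remains of $\tilde\theta_t$ is a signal term, which $U$ annihilates, and a term which $U$ maps back to $\hat h_t$. The memory term in $h_{t+1}$ cancels that copy of $\hat h_t$, so $h_{t+1}\approx X^\flat c_{t+1}$. Since $c_t$ has bounded dimension, it cannot overfit $X^\flat$.

\begin{remark}[Two misprints]
The statement in \cite{lovig2026} has $\Sigma_t[t,t]$ as the covariance argument of $\testfunc$, while its proof has $\Omega_t[t,t]$. The latter is correct, since the error at $t=1$ does not depend on $g$. The limit of $\tilde\theta_t^\top\tilde\theta_t/d$ is printed there as $\alpha\Sigma_t[t,t]$. It should include the signal term of $\Lambda[t,t]$, as the recursion in \cite{lovig2026} does.
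\end{remark}

\begin{remark}[Borrowed ideas]\label{rm:credit}
Revealing a Gaussian matrix along an iteration is Bolthausen's technique \cite{bolthausen2014}, developed for AMP by Bayati and Montanari \cite{bayati2011}. Lemma \ref{lem:compress} is an adaptive form of Golub--Kahan bidiagonalization \cite{golub1965}, which Silverstein \cite{silverstein1985} applied to Gaussian matrices. Similar adaptive decompositions appear in Lu's Householder Dice \cite{lu2021} and in query lower bounds for Wishart matrices \cite{braverman2020}.

The closest precedent for Proposition \ref{prop:cancel} is due to Li and Wei \cite{li2022,li2024}. They write AMP iterates as combinations of independent Gaussian vectors, with random coefficients, plus residuals. Completing the revealed vectors to exact Gaussians, and controlling averages uniformly in the coefficients, are also devices from their work. For regression they track two Gaussian families and two residuals. What we add is that the linear parameter update of DD lets us drop one family and compute the remaining residual explicitly.
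\end{remark}

\begin{remark}[Other proofs]\label{rm:compare}
The shortest self-contained derivation of Gaussian state evolution known to us is the coupling of Reeves \cite{reeves2025}. It builds a comparison process for a symmetric matrix and bounds the distance to it, using a stability estimate, Gaussian concentration and a positive definite covariance. Other routes use leave-one-out or cavity arguments \cite{bao2023,dandi2026}, or Gordon's comparison theorem \cite{panahi2026}. These results cover more algorithms than ours. To deduce Theorem \ref{thm:main} from one of them, one must prove it and then bring DD into its form. In \cite{lovig2026} the second task means freezing the signal overlaps and $a_t$ at their limits, translating the state evolution, and bounding the error caused by freezing. Our argument needs neither the general theorem nor this reduction.
\end{remark}

\section{Discussion And Conclusion}

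After its two corrections, a run of DD is a learning problem in fixed dimension, and its training error is accurate for the classical reason.

\medskip
\noindent\textbf{Limitations.}
The proof uses the rotation invariance of $W$ and the linearity of the update of $\theta_t$. It does not cover non-Gaussian noise, or AMP with a coordinatewise nonlinearity on the parameters. As in \cite{lovig2026}, the horizon and the widths are fixed.

\medskip
\noindent\textbf{Future Directions.}
The dimension $K$ grows only linearly in $T$. It would be interesting to know whether a quantitative form of Lemma \ref{lem:lln}, together with damping, gives the identity for horizons that grow with $n$.

\appendix
\section{Deferred Proofs}\label{sec:theory}

\subsection{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, $|\cdot|$ for the Euclidean or Frobenius norm, and $\ran A$ for the column space of $A$. Rows of matrices, such as $h_{t,i}$, are read as column vectors. For matrices, $o(\cdot)$ and $O(\cdot)$ refer to $|\cdot|$ and hold along almost every sample path. ``Bounded'' means bounded in $n$. All functions are measurable, and $0^0=1$. Nothing is assumed about the joint law of the data for different $n$ beyond Assumption \ref{as:main}.

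\subsection{The State Evolution Recursion}\label{sec:se}

The following is the recursion of \cite{lovig2026}. We omit the time subscript on the block matrices, since their blocks do not change with time.

\begin{definition}\label{def:se}
Start from $m_{j,1}$, $\bar a_1$ and $\Omega[1,1]=\bar\theta^2$. Suppose $m_{j,s}$, $\bar a_s$ and $\Omega[r,s]$ are known for $r,s\le t$. Let $(G^1,\dots,G^t)$ be centered Gaussian and independent of $(\cj,\check y)$, with $\EE\,G^r(G^s)^\top=\Omega[r,s]$. Put $g_s=g(m_{\cj,s}+G^s,\check y,\bar a_s)$. For $r,s\le t$, define
\begin{align*}
\Sigma[r,s]&=\EE\,g_rg_s^\top,\qquad \ell_{j,s}=\EE\,\mathbf 1\{\cj=j\}g_s,\\
\Lambda[r,s]&=\alpha\Sigma[r,s]+\alpha^2\sum_{j,j'}\chi_{j,j'}\ell_{j,r}\ell_{j',s}^\top,\\
\Xi[1,s]&=\alpha\sum_jm_{j,1}\ell_{j,s}^\top,\qquad \Xi[r+1,s]=\eta_0\Xi[r,s]-\eta_1\Lambda[r,s],\\
\Omega[1,s+1]&=\Omega[s+1,1]^\top=\eta_0\Omega[1,s]-\eta_1\Xi[1,s],\\
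\Omega[r+1,s+1]&=\eta_0^2\Omega[r,s]-\eta_0\eta_1\big(\Xi[r,s]+\Xi[s,r]^\top\big)+\eta_1^2\Lambda[r,s],\\
m_{j,t+1}&=\eta_0m_{j,t}-\eta_1\alpha\sum_{j'}\chi_{j,j'}\ell_{j',t},\\
\bar a_{t+1}&=\gamma_0\bar a_t-\gamma_1\EE f(m_{\cj,t}+G^t,\check y,\bar a_t).
\end{align*}
\end{definition}

The proof of Lemma \ref{lem:se} shows that $\Omega$ is positive semidefinite at each stage.

\subsection{Compressing The Data}

Let $k_0=J+L$ and $K=k_0+LT$, and take $n,d>K$. We add to the probability space independent vectors $\zeta_k\sim\cN(0,\Id_n)$. This does not affect almost sure statements about DD.

\begin{lemma}\label{lem:compress}
There are random matrices $V\in\RR^{d\times K}$ and $U,\Gamma,R\in\RR^{n\times K}$ such that, for all $t\in[T]$ and $j\in[J]$:
\begin{enumerate}
\item[(a)] $V^\top V=\Id_K$, and $\ran V$ contains $\mu_j$ and the columns of $\theta_t$ and $\tilde\theta_t$.
\item[(b)] $\|U\|_{\rm op}\le1$, $UU^\top\hat h_t=\hat h_t$, $UV^\top\mu_j=0$ and $UV^\top\theta_1=0$.
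\item[(c)] $WV=\Gamma+\sqrt d\,U+R$. The entries of $\Gamma$ are i.i.d.\ $\cN(0,1)$ and independent of $(j_i,y_i)_i$, and $R=o(\sqrt n)$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the columns $v_k,u_k,\xi_k$ of $V,U,\Gamma$ and a filtration $\cF_k$. Let $P_k$ and $Q_k$ be the orthogonal projections onto the spans of $v_1,\dots,v_k$ and $u_1,\dots,u_k$. We maintain the following property.
\begin{quote}
$(*_k)$ The vectors $v_i,u_i,\xi_i,Wv_i$ with $i\le k$ are $\cF_k$-measurable. Given $\cF_k$, the matrix $N_k=W(\Id-P_k)$ is a standard Gaussian element of the space $\{A:Q_kA=0,\ AP_k=0\}$.
\end{quote}
We use repeatedly that the components of a standard Gaussian in orthogonal subspaces are independent standard Gaussians.

\emph{Start.} Let $\cF_0$ be generated by the collection in Assumption \ref{as:main}(1). Choose $\cF_0$-measurable orthonormal vectors $v_1,\dots,v_{k_0}$ whose span contains the $\mu_j$ and the columns of $\theta_1$. For $k\le k_0$, set $u_k=0$ and $\xi_k=Wv_k$. These $\xi_k$ are i.i.d.\ $\cN(0,\Id_n)$ given $\cF_0$. Adjoining them to $\cF_0$ defines $\cF_{k_0}$, and $(*_{k_0})$ holds.

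\emph{Step $k>k_0$.} Let $q$ be the next of the $LT$ columns of $\hat h_1,\dots,\hat h_T$. We check below that $q$ is $\cF_{k-1}$-measurable. Choose an $\cF_{k-1}$-measurable unit vector $u_k$, orthogonal to the earlier $u_i$, such that $q\in\ran Q_k$. (Use Gram--Schmidt on $q$, or on the first coordinate vector outside $\ran Q_{k-1}$ if $q\in\ran Q_{k-1}$.) Write
\[
N_{k-1}^\top u_k=\rho_kv_k,\qquad N'=(\Id-Q_k)N_{k-1},\qquad\text{so that}\qquad N_{k-1}=\rho_ku_kv_k^\top+N',
\]
with $\rho_k>0$ and $|v_k|=1$. Given $\cF_{k-1}$, the vector $\rho_kv_k$ is standard Gaussian in $\ran(\Id-P_{k-1})$ and independent of $N'$. Hence $v_k$ is orthogonal to the earlier $v_i$, the variable $\rho_k^2$ is chi-square with $d-k+1$ degrees of freedom, and
\[
Wv_k=\rho_ku_k+N'v_k,\qquad N_k=N'(\Id-v_kv_k^\top).
\]
Given $\cF_{k-1}$ and $\rho_kv_k$, the pieces $N'v_k$ and $N_k$ are independent standard Gaussians, in $\ran(\Id-Q_k)$ and in the space of $(*_k)$ respectively. Set
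\[
\xi_k=N'v_k+Q_k\zeta_k,\qquad \cF_k=\cF_{k-1}\vee\sigma(\rho_kv_k,\,N'v_k,\,\zeta_k).
\]
Then $(*_k)$ holds, and $\xi_k\sim\cN(0,\Id_n)$ given $\cF_{k-1}$.

\emph{The construction follows DD.} Since $Q_kN_k=0$, we have $W^\top Q_k=(WP_k)^\top Q_k$. By \eqref{eq:data}, the matrices $XP_k$ and $X^\top Q_k$ are therefore $\cF_k$-measurable, and $\ran(X^\top Q_k)\subseteq\ran P_k$.

Let $k=k_0+(t-1)L$. Suppose that $\theta_t$, $a_t$ and $\hat h_1,\dots,\hat h_{t-1}$ are $\cF_k$-measurable and that $\ran\theta_t\subseteq\ran P_k$. This holds for $t=1$. By \eqref{eq:dd}, the quantities $h_t,\hat h_t,B_t,a_{t+1}$ are $\cF_k$-measurable, so the next $L$ steps are well defined. After them, $\ran\hat h_t\subseteq\ran Q_{k+L}$. Thus $\tilde\theta_t$ and $\theta_{t+1}$ are $\cF_{k+L}$-measurable, with columns in $\ran P_{k+L}$. This completes the induction on $t$ and proves (a).

\emph{Conclusion.} Part (b) holds because $UU^\top=Q_K$ and $u_k=0$ for $k\le k_0$. The conditional laws of the $\xi_k$ show that they are i.i.d.\ and independent of $\cF_0$. The $k$-th column of $R=WV-\Gamma-\sqrt d\,U$ is zero for $k\le k_0$, and otherwise equals
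\[
(\rho_k-\sqrt d)\,u_k-Q_k\zeta_k .
\]
Here $|\rho_k-\sqrt d|\le|\rho_k^2-d|/\sqrt d$ with $\EE|\rho_k^2-d|^4=O(d^2)$, and $|Q_k\zeta_k|^2$ is chi-square with $k-k_0$ degrees of freedom. So $\EE|R|^4$ is bounded, and $\PP(|R|>\epsilon\sqrt n)=O(n^{-2})$ for each $\epsilon>0$. The Borel--Cantelli lemma gives (c).
\end{proof}

\subsection{A Uniform Law Of Large Numbers}

Let $z_i\in\RR^K$ be the $i$-th row of $\Gamma$, and let $\check z=V^\top\check w$. Under $\cE$, the vector $\check z$ is $\cN(0,\Id_K)$ and independent of $(\cj,\check y)$. By Lemma \ref{lem:compress}(c), the triples $(z_i,j_i,y_i)$ are i.i.d.\ with the law of $(\check z,\cj,\check y)$.

Call a function $\varphi(x;j,y)$ \emph{regular} if, for some constant $C$ and all arguments,
\[
|\varphi(0;j,y)|\le C,\qquad |\varphi(x;j,y)-\varphi(x';j,y)|\le C(1+|x|+|x'|)\,|x-x'| .
\]
Functions that are Lipschitz in $x$ and bounded at $x=0$, uniformly in $(j,y)$, are regular. So are products of two such functions.

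\begin{lemma}\label{lem:lln}
Let $\varphi$ be a regular function of $x=(z,h,a)\in\RR^K\times\RR^D\times\RR^{D'}$, with $D,D'$ fixed. On an event of probability one, the following holds simultaneously for all bounded sequences of parameters $b_1,\dots,b_J\in\RR^D$, $c\in\RR^{K\times D}$ and $a\in\RR^{D'}$. If $h_i=b_{j_i}+c^\top z_i+\delta_i$ with $\sum_{i\le n}|\delta_i|^2=o(n)$, then
\[
\frac1n\sum_{i=1}^n\varphi(z_i,h_i,a;j_i,y_i)-\cE\,\varphi(\check z,b_{\cj}+c^\top\check z,a;\cj,\check y)\to0 .
\]
\end{lemma}

\begin{proof}
Write $\omega=(b,c,a)$ and $F_\omega(z,j,y)=\varphi(z,b_j+c^\top z,a;j,y)$. For $\omega,\omega'$ in a fixed ball, there is a constant $C$ with
\[
|F_\omega|\le C(1+|z|^2),\qquad |F_\omega-F_{\omega'}|\le C(1+|z|^2)\,|\omega-\omega'| .
\]
The average of $n$ i.i.d.\ variables with a finite fourth moment has centered fourth moment $O(n^{-2})$. By Borel--Cantelli it converges almost surely to its mean, whatever the dependence across $n$. Apply this to $|z|^2$ and to $F_\omega$ for every rational $\omega$. On the resulting event, the functions $\omega\mapsto n^{-1}\sum_iF_\omega(z_i,j_i,y_i)-\cE F_\omega$ are equi-Lipschitz on each ball and tend to zero on a dense set. Hence they tend to zero uniformly on balls. By Cauchy--Schwarz, inserting the $\delta_i$ changes the average by at most
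\[
C\Big(\frac1n\sum_i\big(1+|z_i|^2+|\delta_i|^2\big)\Big)^{1/2}\Big(\frac1n\sum_i|\delta_i|^2\Big)^{1/2}\to0 .\qedhere
\]
\end{proof}

The rest of the argument is deterministic. We fix a sample path on which Assumption \ref{as:main} holds, $R=o(\sqrt n)$, and Lemma \ref{lem:lln} holds for the finitely many functions used below. Vector- and matrix-valued functions are treated entry by entry.

\subsection{The Cancellation}

Introduce coordinates in the basis $V$:
\[
\nu_j=\frac{V^\top\mu_j}{\sqrt d},\qquad c_t=\frac{V^\top\theta_t}{\sqrt d},\qquad \tilde c_t=\frac{V^\top\tilde\theta_t}{\sqrt d},\qquad\text{so that}\qquad c_{t+1}=\eta_0c_t-\eta_1\tilde c_t .
\]
By Lemma \ref{lem:compress}(a) they preserve normalized inner products; for example, $c_r^\top c_s=\theta_r^\top\theta_s/d$. Let $X^\flat\in\RR^{n\times K}$ have rows $\nu_{j_i}+z_i$. Then Lemma \ref{lem:compress}(b,c) gives
\begin{equation}\label{eq:normal}
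\sqrt d\,XV=X^\flat+\sqrt d\,U+R,\qquad U\nu_j=0,\qquad Uc_1=0,\qquad UU^\top\hat h_t=\hat h_t .
\end{equation}
The pre-activation of a test point is exactly
\begin{equation}\label{eq:test}
\check h_t:=\theta_t^\top\check x=c_t^\top(\nu_{\cj}+\check z).
\end{equation}
Finally, put $\hat\ell_{j,t}=n^{-1}\sum_i\mathbf 1\{j_i=j\}\hat h_{t,i}$.

\begin{proposition}\label{prop:cancel}
For each $t\in[T]$, the quantities $c_t$, $\tilde c_t$ and $a_t$ are bounded, and
\begin{align}
h_t&=X^\flat c_t+o(\sqrt n),\label{eq:h}\\
\tilde c_t&=\alpha\sum_j\nu_j\hat\ell_{j,t}^\top+\frac{U^\top\hat h_t}{\sqrt d}+o(1).\label{eq:c}
\end{align}
This uses only the boundedness of the sequences in Assumption \ref{as:main}(2).
\end{proposition}

\begin{proof}
Substituting \eqref{eq:normal} into \eqref{eq:dd} gives the exact identities
\begin{align}
h_t&=X^\flat c_t+Rc_t+e_t,\qquad\text{where } e_t=\sqrt d\,Uc_t+\eta_1\sum_{s<t}\eta_0^{t-1-s}\hat h_s,\label{eq:exacth}\\
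\tilde c_t&=\frac nd\sum_j\nu_j\hat\ell_{j,t}^\top+\frac{U^\top\hat h_t}{\sqrt d}+\Big(\frac{\Gamma^\top\hat h_t}{d}-\alpha c_tB_t\Big)+\frac{R^\top\hat h_t}{d}.\label{eq:exactc}
\end{align}
We prove by induction that $c_t$ and $a_t$ are bounded and $e_t=o(\sqrt n)$. This holds for $t=1$, since $e_1=\sqrt d\,Uc_1=0$.

Assume it at time $t$. Then \eqref{eq:exacth} gives \eqref{eq:h}, so Lemma \ref{lem:lln} applies to $h_t$ with $b_j=c_t^\top\nu_j$ and $c=c_t$. Taking $\varphi=|g|^2$ and $\varphi=f$ shows that $\hat h_t=O(\sqrt n)$ and that $a_{t+1}$ is bounded. Next take $\varphi=zg^\top$ and $\varphi=\nabla_hg$; the latter is bounded because $g$ is uniformly Lipschitz. Gaussian integration by parts in $\check z$ gives the middle equality in
\[
\frac{\Gamma^\top\hat h_t}{n}
=\cE\big[\check z\,g(\check h_t,\check y,a_t)^\top\big]+o(1)
=c_t\,\cE\big[\nabla_hg(\check h_t,\check y,a_t)\big]+o(1)
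=c_tB_t+o(1).
\]
So the parenthesis in \eqref{eq:exactc} is $o(1)$. The last term of \eqref{eq:exactc} is also $o(1)$, since $R=o(\sqrt n)$ and $\hat h_t=O(\sqrt n)$. This proves \eqref{eq:c} and shows that $\tilde c_t$ and $c_{t+1}$ are bounded.

Multiply \eqref{eq:c} by $\sqrt d\,U$. By \eqref{eq:normal} and $\|U\|_{\rm op}\le1$, we get $\sqrt d\,U\tilde c_t=\hat h_t+o(\sqrt n)$. Therefore
\[
e_{t+1}=\eta_0e_t+\eta_1\big(\hat h_t-\sqrt d\,U\tilde c_t\big)=o(\sqrt n).\qedhere
\]
\end{proof}

\subsection{The Proof Of Lemma \ref{lem:se}}

\begin{proof}
Suppose that $c_r^\top c_s\to\Omega[r,s]$, $c_s^\top\nu_j\to m_{j,s}$ and $a_s\to\bar a_s$ for $r,s\le t$. For $t=1$ this is Assumption \ref{as:main}(2). The matrix $(\Omega[r,s])_{r,s\le t}$ is a limit of Gram matrices, so it is positive semidefinite.

Under $\cE$, the vector $(c_s^\top\check z)_{s\le t}$ is centered Gaussian with covariance $(c_r^\top c_s)_{r,s\le t}$. Represent it as the square root of this covariance times a fixed standard Gaussian vector. The square root is continuous on positive semidefinite matrices, so in this coupling
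\begin{equation}\label{eq:L2}
\check h_s\to m_{\cj,s}+G^s\quad\text{in }L^2,\qquad s\le t .
\end{equation}
Expectations of regular functions converge along \eqref{eq:L2}, by Cauchy--Schwarz. Now use \eqref{eq:h} and Lemma \ref{lem:lln}, applied to $h_s$ and to the concatenation $(h_r,h_s)$. For $r,s\le t$ we obtain
\[
\hat\ell_{j,s}\to\ell_{j,s},\qquad \frac{\hat h_r^\top\hat h_s}{n}\to\Sigma[r,s],\qquad a_{t+1}\to\bar a_{t+1}.
\]
Take inner products in \eqref{eq:c}. By \eqref{eq:normal}, the columns of $U^\top\hat h_s$ are orthogonal to every $\nu_j$ and to the columns of $c_1$, and $(U^\top\hat h_r)^\top U^\top\hat h_s=\hat h_r^\top\hat h_s$. Hence
\[
\tilde c_s^\top\nu_j\to\alpha\sum_{j'}\chi_{j,j'}\ell_{j',s},\qquad c_1^\top\tilde c_s\to\Xi[1,s],\qquad \tilde c_r^\top\tilde c_s\to\Lambda[r,s].
\]
The lines of Definition \ref{def:se} for $\Xi[r+1,s]$, $\Omega[1,s+1]$, $\Omega[r+1,s+1]$ and $m_{j,t+1}$ are the expansions of
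\[
c_{r+1}^\top\tilde c_s,\qquad c_1^\top c_{s+1},\qquad c_{r+1}^\top c_{s+1},\qquad c_{t+1}^\top\nu_j
\]
under $c_{r+1}=\eta_0c_r-\eta_1\tilde c_r$. The first gives $c_r^\top\tilde c_s\to\Xi[r,s]$ by induction on $r$. The other three then give the induction hypothesis at time $t+1$.
\end{proof}

\subsection{The Proof Of Theorem \ref{thm:main}}

\begin{proof}
The function $\Psi(h,y,a)-\Psi(0,y,0)$ is regular. By Proposition \ref{prop:cancel}, Lemma \ref{lem:lln} and \eqref{eq:test},
\begin{equation}\label{eq:gap}
\Train_t-\Test_t=\frac1n\sum_{i=1}^n\Psi(0,y_i,0)-\cE\,\Psi(0,\check y,0)+o(1).
\end{equation}
This tends to zero by Assumption \ref{as:main}(4). So far only the boundedness of the initial quantities has been used. When they converge, \eqref{eq:L2}, the limit $a_t\to\bar a_t$ and the Lipschitz property of $\Psi$ give
\[
\Test_t=\cE\,\Psi(\check h_t,\check y,a_t)\to\testfunc(m_{1,t},\dots,m_{J,t},\Omega[t,t],\bar a_t).
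\]
By \eqref{eq:gap}, $\Train_t$ has the same limit.
\end{proof}

\end{document}
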